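# Auction Design under Subadditive Interdependence with Tight Welfare Guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sale of one item to bidders whose values depend on one another's private signals. For valuations that are submodular over signals, no ex-post truthful auction can guarantee more than half of the optimal welfare, and it is open whether one half is attainable. The best published guarantee is one third, and it is one quarter for the larger class of subadditive valuations. We prove three tight results for this larger class, with any number of bidders and signals. First, a universally truthful auction obtains half of the leave-one-out optimum, which discounts the signal that matters most to its owner's rivals. Second, for every $\eta\in[0,\frac12)$, an auction that is truthful in expectation obtains a fraction $(1-\eta)^2/2$ of the true optimum whenever that signal accounts for at most $\eta$, or at least $1-\eta$, of the optimum. Third, a seller who knows the optimal value, but not who holds it, can obtain half of it. The constant one half is best possible in each case. We do not settle the unrestricted problem: profiles at which one signal accounts for an intermediate share of an unknown optimum remain open.

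## 1. Introduction

A firm bidding for drilling rights cares about its rivals' geological surveys as well as its own. With such interdependent values, good news reported by one bidder may help a rival more than it helps her. An efficient auction would then take the item away from her, so she would withhold the news. The classical remedy is to exclude this possibility through a single-crossing condition (Dasgupta and Maskin 2000).

Eden et al. (2019) assume instead that valuations are submodular over signals (SOS). They give a truthful auction that obtains a quarter of the optimal welfare and show that none guarantees more than half. Feldman (2026) proves that one third is the exact answer for *universally truthful* auctions, that is, lotteries over deterministic truthful auctions. For auctions that are *truthful in expectation*, the gap between one third and one half is open.

We attain one half in several regimes, assuming only subadditivity over signals. Write $\mathrm{OPT}$ for the optimal welfare at a signal profile. Write $\delta_{(1)}\ge\delta_{(2)}$ for the two largest amounts by which it falls when one bidder's signal is withheld from her rivals. Our contributions are the following.

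- We give a polynomial-time, universally truthful mechanism with welfare at least
$$\tfrac12\mathrm{OPT}-\tfrac14\big(\delta_{(1)}+\delta_{(2)}\big).$$
This is never below $\mathrm{OPT}/4$, and it exceeds $\mathrm{OPT}/3$ whenever $\delta_{(1)}+\delta_{(2)}<\frac23\mathrm{OPT}$. Together with a matching impossibility result, it shows that the optimal approximation factor against $\mathrm{OPT}-\delta_{(1)}$ is exactly 2.
- This mechanism can lose when one signal dominates. By setting aside half of the item for certain bidders, we obtain a mechanism that is truthful in expectation and has welfare at least $(1-\eta)^2\mathrm{OPT}/2$ whenever $\delta_{(1)}\le\eta\,\mathrm{OPT}$ or $\delta_{(1)}\ge(1-\eta)\mathrm{OPT}$. The condition concerns only the realized profile. The mechanism is feasible and truthful at all profiles.
- If the seller has an appraisal $\ell\le\mathrm{OPT}$, a universally truthful mechanism obtains $\ell/2$, however influential the signals are. Knowing the optimal value therefore lowers the optimal universally truthful factor for SOS valuations from 3 to exactly 2.

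These results fall short of an unconditional factor of 2. They also do not improve the worst-case factor of 3 over all SOS profiles when no appraisal is available.

**Related Literature.** The signal model goes back to Milgrom and Weber (1982), and Eden et al. (2018) study welfare approximation without single crossing. The factor-4 analysis of Eden et al. (2019) needs only subadditivity, a class also studied by Mauras et al. (2024). For SOS valuations, Amer and Talgam-Cohen (2021) obtain the factor 2 with binary signals, and Lu et al. (2022) obtain 3.315 with general signals. Evaluating a bidder's rivals with her signal removed is a device of Eden et al. (2022) and Lu et al. (2022). The former paper also obtains the factor 2 when, at each profile, each value is sensitive to at most one signal.

The closest work is Feldman (2026), and we use several of her ideas. These are a random-order scan of prefix values, a threshold of half the rivals' best value, a ranking of bidders by what their signals alone are worth to rivals, and an analysis that rearranges blocks of the order. Her scan also imposes a second threshold and lets a bidder win only after a designated rival has been visited. We replace these two requirements by a comparison of each bidder's prefix with her suffix. A single exchange of blocks then gives the constant one half. We use the ranking only for the set-aside, outside the scan.

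Splitting information into a prefix and a suffix also appears in impartial selection (Fischer and Klimm 2015, Bjelde et al. 2017). Benchmarks that discount a single participant are standard in competitive auctions (Goldberg et al. 2006).

**Organization.** Section 2 sets up the model. Section 3 treats a seller with no information about the signals, and Section 4 treats a seller with an appraisal. Section 5 works through two examples. Proofs are in Appendix A.

**Notation.** For a set $A$ of bidders, $\boldsymbol s^A$ is the profile that keeps the signals in $A$ and sets all others to zero. We write $\boldsymbol s^{-i}$ for the profile in which only $s_i$ is set to zero, and $(t,\boldsymbol s_{-i})$ for the profile in which $s_i$ is replaced by $t$. Logarithms are natural.

## 2. Problem Formulation

A seller offers one item to bidders $\mathcal I=\{1,\dots,I\}$, where $I\ge2$. Bidder $i$ privately observes a signal $s_i\in\mathcal S_i=\{0,1,\dots,\overline s_i\}$, and $\mathcal S=\prod_i\mathcal S_i$. Her valuation $v_i:\mathcal S\to\mathbb R_+$ is public and non-decreasing in every signal. Throughout, valuations are *subadditive over signals*:
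$$v_i(\boldsymbol s^{A\cup B})\le v_i(\boldsymbol s^A)+v_i(\boldsymbol s^B)\qquad\text{for all }i,\ \boldsymbol s\text{ and disjoint }A,B\subseteq\mathcal I.\tag{Sub}$$

**Remark 1.** A valuation is SOS if the gain from raising one signal is non-increasing in the other signals. For disjoint $A$ and $B$, this gives $v_i(\boldsymbol s^{A\cup B})-v_i(\boldsymbol s^A)\le v_i(\boldsymbol s^B)-v_i(\boldsymbol 0)$, so SOS implies (Sub).

A mechanism $(\boldsymbol q,\boldsymbol m)$ specifies winning probabilities $q_i(\boldsymbol s)\ge0$ and expected payments $m_i(\boldsymbol s)$. It is *truthful in expectation* if, for all $i$, $\boldsymbol s$ and $t\in\mathcal S_i$,
$$q_i(\boldsymbol s)v_i(\boldsymbol s)-m_i(\boldsymbol s)\ge q_i(t,\boldsymbol s_{-i})v_i(\boldsymbol s)-m_i(t,\boldsymbol s_{-i}),\tag{IC}$$
$$q_i(\boldsymbol s)v_i(\boldsymbol s)-m_i(\boldsymbol s)\ge0,\tag{IR}$$
$$\textstyle\sum_{j\in\mathcal I}q_j(\boldsymbol s)\le1.\tag{AF}$$
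Let $\mathcal M$ be the set of these mechanisms. A mechanism is *universally truthful* if it is a report-independent lottery over members of $\mathcal M$ whose allocations lie in $\{0,1\}$. The welfare of $\boldsymbol q$ and the optimal welfare are
$$W_{\boldsymbol q}(\boldsymbol s)=\sum_iq_i(\boldsymbol s)v_i(\boldsymbol s),\qquad \mathrm{OPT}(\boldsymbol s)=\max_iv_i(\boldsymbol s).$$

To measure how much the optimum relies on one signal, define
$$h_i(\boldsymbol s)=\max_{j\ne i}v_j(\boldsymbol s^{-i}),\qquad g_i(\boldsymbol s)=\max\{v_i(\boldsymbol s),h_i(\boldsymbol s)\},\qquad \delta_i(\boldsymbol s)=\mathrm{OPT}(\boldsymbol s)-g_i(\boldsymbol s).$$
Here $g_i$ is the optimal welfare if bidder $i$'s rivals derive nothing from her signal. We call $\delta_i\ge 0$ her *influence* and denote the two largest influences by $\delta_{(1)}\ge\delta_{(2)}$. The *leave-one-out optimum* is
$$\min_ig_i=\mathrm{OPT}-\delta_{(1)}.$$
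For $\eta\in[0,\frac12)$, a profile is *$\eta$-polarized* if $\delta_{(1)}\le\eta\,\mathrm{OPT}$ or $\delta_{(1)}\ge(1-\eta)\mathrm{OPT}$. We omit the argument $\boldsymbol s$ when it is clear.

**Remark 2.** A bidder with the highest value has zero influence, and with private values all influences are zero. Influence concerns only the maximum. It can vanish even when individual values depend heavily on single signals.

### Preliminaries

An allocation rule is *monotone* if each $q_i$ is non-decreasing in $s_i$. We use the following standard result.

**Lemma 1 (see, e.g., Roughgarden and Talgam-Cohen 2016).**

(i) *If $\boldsymbol q$ is monotone, then (IC) and (IR) hold with the payments*
$$m_i(\boldsymbol s)=\sum_{t=0}^{s_i}v_i(t,\boldsymbol s_{-i})\big(q_i(t,\boldsymbol s_{-i})-q_i(t-1,\boldsymbol s_{-i})\big),\qquad q_i(-1,\boldsymbol s_{-i}):=0.$$

(ii) *If (IC) holds and $v_i(t,\boldsymbol s_{-i})<v_i(\boldsymbol s)$, then $q_i(t,\boldsymbol s_{-i})\le q_i(\boldsymbol s)$.*

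All of our mechanisms use these payments, so we describe only their allocations.

## 3. Prior-Free Welfare Maximization

We first bound what any mechanism can achieve. We then construct two mechanisms and compare their guarantees with this bound.

### 3.1. Lower Bound on the Approximation Factor

One half cannot be exceeded at either extreme of influence.

**Theorem 1 (Lower Bound).** *Let $\alpha>\frac12$ and $\eta>0$.*

(i) *There is an instance in which every mechanism in $\mathcal M$ has $W_{\boldsymbol q}<\alpha\,\mathrm{OPT}$ at some profile with $\delta_{(1)}=0$.*

(ii) *There is an instance with two bidders and linear valuations in which every mechanism in $\mathcal M$ has $W_{\boldsymbol q}<\alpha$ at some profile with $\mathrm{OPT}=1$ and $\delta_{(1)}\ge1-\eta$.*

Part (ii) is a variant of the lower bound of Eden et al. (2019). We state it in this form because Section 4 needs hard profiles with a common optimal value.

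### 3.2. Proposed Mechanisms and Their Welfare

**The balanced scan.** Fix a reserve $\ell\ge0$ that does not depend on the reports. We take $\ell=0$ unless stated otherwise. Draw a uniformly random order of the bidders, and let $L_i$ and $R_i$ be the sets of bidders before and after $i$.

1. Bidder $i$ is *active* if $v_i(\boldsymbol s^{L_i})>v_i(\boldsymbol s^{R_i})$. If the two values are equal, she is active exactly when the lowest-indexed bidder other than $i$ belongs to $L_i$.
2. Bidder $i$ *passes* if she is active and
$$v_i(\boldsymbol s^{L_i\cup\{i\}})\ge\tfrac12\max\{h_i(\boldsymbol s),\ell\}.\tag{1}$$
3. The first bidder who passes receives the item. If nobody passes, the item is not sold.

Let $p_i(\boldsymbol s)$ be the probability that $i$ wins, and let $p_0(\boldsymbol s)$ be the probability of no sale. For a given order, finding the winner takes $O(I^2)$ value queries.

**Proposition 1.** *For every $\ell\ge0$, the balanced scan is universally truthful, and $p_i(\boldsymbol s)\le\frac12$ for all $i\in\mathcal I$ and $\boldsymbol s\in\mathcal S$.*

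The analysis rests on the next lemma, which matches each order without a sale to a different order in which an optimal bidder wins.

**Lemma 2 (Exchange).** *If $\ell\le\mathrm{OPT}(\boldsymbol s)$ and $v_k(\boldsymbol s)=\mathrm{OPT}(\boldsymbol s)$, then $p_0(\boldsymbol s)\le p_k(\boldsymbol s)$.*

**Theorem 2 (Welfare of the Scan).** *At every profile,*
$$W_{\boldsymbol p}\ \ge\ \frac{\mathrm{OPT}}2-\frac{\delta_{(1)}+\delta_{(2)}}4\ \ge\ \max\Big\{\frac{\mathrm{OPT}-\delta_{(1)}}2,\ \frac{\mathrm{OPT}}4\Big\}.$$

The loss is caused by bidders whose own signals create most of their rivals' values. Such a bidder faces a low threshold and may pass before a much better rival. The second mechanism protects that rival.

**The scan with set-asides.** Fix $\eta\in[0,\frac12)$. Following Feldman (2026), let
$$D_j(\boldsymbol s)=\max_{l\ne j}v_l(\boldsymbol s^{\{j\}}),$$
and call the lowest-indexed maximizer the *nominee* of $j$. Both $D_j$ and the nominee depend on $s_j$ alone. Rank the bidders by decreasing $D_j$, breaking ties by index. The *sponsor* $\sigma_i$ of bidder $i$ is the highest-ranked bidder other than $i$.

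We call bidder $i$ *entitled* at $\boldsymbol s$ if she is the nominee of her sponsor and
$$D_{\sigma_i}(\boldsymbol s)\ge(1-\eta)h_i(\boldsymbol s).\tag{2}$$
Define
$$z_i(\boldsymbol s)=\begin{cases}\frac12&\text{if }i\text{ is entitled at }\boldsymbol s,\\ p_i(\boldsymbol s)&\text{if nobody is entitled at }\boldsymbol s,\\ 0&\text{otherwise,}\end{cases}\qquad\qquad \hat q_i(\boldsymbol s)=\max_{t\le s_i}z_i(t,\boldsymbol s_{-i}).$$

**Remark 3 (Set-aside Interpretation).** An entitled bidder receives half of the item, and the scan is suspended. Each bidder nevertheless keeps any share that she would have received with a lower report. These retained shares could conflict with the set-aside. They do not, because the sponsor is the only bidder who can create an entitlement by raising her report.

**Proposition 2.** *The mechanism $(\hat{\boldsymbol q},\hat{\boldsymbol m})$ belongs to $\mathcal M$.*

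**Theorem 3 (Welfare with Set-asides).** *At every profile,*
$$W_{\hat{\boldsymbol q}}\ge\frac{1-\eta}2\big(\mathrm{OPT}-\delta_{(1)}\big).$$
*Moreover, if $\delta_{(1)}\ge(1-\eta)\mathrm{OPT}$, then $W_{\hat{\boldsymbol q}}\ge\frac{1-\eta}2\,\mathrm{OPT}$.*

### 3.3. Approximation Ratio and Asymptotic Optimality

Theorems 1(i) and 2 determine the optimal factor against the leave-one-out optimum.

**Corollary 1 (Approximation Factor).** *For subadditive valuations, the optimal approximation factor against the leave-one-out optimum is exactly 2. This holds both for universally truthful mechanisms and for mechanisms that are truthful in expectation.*

We next return to the true optimum. Let $\alpha^\star(\eta)$ be the supremum of all $\alpha$ such that every instance admits a mechanism in $\mathcal M$ with welfare at least $\alpha\,\mathrm{OPT}$ at every $\eta$-polarized profile. Theorems 1 and 3 give the following bounds.

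**Corollary 2.** *For every $\eta\in[0,\frac12)$,*
$$\tfrac12(1-\eta)^2\le\alpha^\star(\eta)\le\tfrac12.$$
*In particular, the scan with set-asides is optimal at $\eta=0$ and asymptotically optimal as $\eta\downarrow0$. For $\eta>0$, the same bounds hold within the SOS class.*

The guarantee exceeds one third for all $\eta<1-\sqrt{2/3}\approx0.18$. At profiles that are not polarized, the bound of Theorem 3 can be weaker than that of Theorem 2.

## 4. Welfare Maximization with an Appraisal

Suppose now that the seller has an appraisal $\ell$ of the highest value, obtained independently of the reports. She need not know anything about individual signals or about who values the item most. Using $\ell$ as the reserve in the balanced scan removes the loss due to influence.

**Theorem 4.** *With reserve $\ell$, the balanced scan has welfare at least $\ell/2$ at every profile with $\mathrm{OPT}\ge\ell$. If the seller knows $\mathrm{OPT}$, the optimal approximation factor is exactly 2. This holds for linear, SOS and subadditive valuations, under either notion of truthfulness.*

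By Proposition 1, truthfulness does not depend on the appraisal being correct. An inexact appraisal can be handled by the logarithmic lottery familiar from robust pricing (Eren and Maglaras 2010).

**Corollary 3.** *Suppose that $0<\underline\ell\le\mathrm{OPT}\le\overline\ell$. Draw the reserve from the distribution function*
$$F(x)=\frac{1+\log(x/\underline\ell)}{1+\log(\overline\ell/\underline\ell)},\qquad x\in[\underline\ell,\overline\ell].$$
*The resulting mechanism is universally truthful and has approximation factor at most $2\big(1+\log(\overline\ell/\underline\ell)\big)$. This is below 3 whenever $\overline\ell/\underline\ell<\sqrt e$.*

## 5. Illustration

**A dominant signal.** Let $v_1=0$, $v_2=\varepsilon$ and $v_3=s_2$, where $0<\varepsilon<\frac12$, and take $s_2=1$. Then $\mathrm{OPT}=1$ and $\delta_{(1)}=1-\varepsilon$.

In the scan without a reserve, bidder 1 never passes, bidder 2 passes when she follows bidder 1, and bidder 3 passes when she follows bidder 2. Bidder 3 therefore wins exactly when bidder 2 comes first. With set-asides, bidders 2 and 3 are both entitled. With reserve $\ell=1$, bidder 2 never passes.

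| Mechanism | Share of bidder 2 | Share of bidder 3 | Welfare |
|---|---|---|---|
| Balanced scan | $1/2$ | $1/3$ | $1/3+\varepsilon/2$ |
| Scan with set-asides | $1/2$ | $1/2$ | $1/2+\varepsilon/2$ |
| Scan with reserve $\ell=1$ | $0$ | $1/2$ | $1/2$ |

The scan alone thus does not guarantee half of the true optimum.

**Tightness of the exchange.** Let $v_1=0$, $v_2=s_1$ and $v_3=\dots=v_I=s_1/2$, and take $s_1=1$. The bidder immediately after bidder 1 wins, and there is no sale if bidder 1 is last. Hence $p_0=p_2=\dots=p_I=1/I$. Lemma 2 holds with equality, and the welfare is $\big(1+\frac{I-2}2\big)/I=\frac12$ for every $I$.

## Appendix A. Proofs

**Proof of Theorem 1.** Both instances have binary signals and a parameter $\varepsilon\in(0,\frac12)$.

*Part (i).* Divide $2r$ bidders into groups $G$ and $G'$ of size $r\ge2$. Let
$$v_i(\boldsymbol s)=1+\varepsilon s_i+(1-\varepsilon)\prod_js_j,$$
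where the product runs over the other members of $i$'s group. These valuations are non-decreasing and take values in $[1,2]$, so (Sub) holds. Each $v_i$ is strictly increasing in $s_i$.

For $i\in G$ and $j\in G'$, let $\boldsymbol t_{ij}$ be the profile in which $i$ and $j$ have signal 0 and everyone else has signal 1. At this profile, bidders $i$ and $j$ have value $2-\varepsilon=\mathrm{OPT}$, and all others have value $1+\varepsilon$. Removing a signal does not affect the other group. Hence $h_l=\mathrm{OPT}$ for every bidder $l$, and $\delta_{(1)}=0$.

Fix $j$, and let $\boldsymbol t_j$ be the profile in which only $j$ has signal 0. By Lemma 1(ii) and (AF),
$$\sum_{i\in G}q_i(\boldsymbol t_{ij})\le\sum_{i\in G}q_i(\boldsymbol t_j)\le1.$$
The same bound holds with the groups interchanged. Averaging over the $r^2$ pairs, we find one with $q_i(\boldsymbol t_{ij})+q_j(\boldsymbol t_{ij})\le2/r$. At that profile,
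$$\frac{W_{\boldsymbol q}}{\mathrm{OPT}}\le\frac{1+\varepsilon+2/r}{2-\varepsilon}.$$
This is less than $\alpha$ for small $\varepsilon$ and large $r$.

*Part (ii).* Let $v_1=\varepsilon s_1+s_2$ and $v_2=s_1+\varepsilon s_2$. At both $(0,1)$ and $(1,0)$, we have $\mathrm{OPT}=1$ and $\delta_{(1)}=1-\varepsilon$. Lemma 1(ii) and (AF) give
$$q_1(0,1)+q_2(1,0)\le q_1(1,1)+q_2(1,1)\le1.$$
The welfare at one of these two profiles is therefore at most $\frac12+\varepsilon$. It suffices to take $\varepsilon<\min\{\eta,\alpha-\frac12\}$. ∎

**Proof of Proposition 1.** Fix an order. Suppose that $i$ wins at $\boldsymbol s$, and raise $s_i$. Neither her activity nor her threshold depends on $s_i$, and the left-hand side of (1) does not decrease. Thus she still passes.

Now consider a bidder $j$ before $i$, so that $i\in R_j$. The values $v_j(\boldsymbol s^{L_j})$ and $v_j(\boldsymbol s^{L_j\cup\{j\}})$ are unchanged. The quantities $v_j(\boldsymbol s^{R_j})$ and $h_j(\boldsymbol s)$ do not decrease, and the tie-breaking rule is unaffected. Since $j$ did not pass before, she does not pass now. Bidder $i$ therefore still wins. The allocation is monotone for every order, and Lemma 1(i) gives universal truthfulness.

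For the second claim, write an order as $(L,i,R)$, where $L$ and $R$ are ordered blocks. The map $(L,i,R)\mapsto(R,i,L)$ is an involution on the set of orders. Bidder $i$ is active in exactly one order of each pair. This is immediate if $v_i(\boldsymbol s^L)\ne v_i(\boldsymbol s^R)$. Otherwise, it holds because the lowest-indexed other bidder lies in exactly one block. Hence $i$ is active with probability $\frac12$, and $p_i\le\frac12$. ∎

**Proof of Lemma 2.** We first show that $k$ passes whenever she is active. If she is active, then (Sub) and monotonicity give
$$\mathrm{OPT}\le v_k(\boldsymbol s^{L_k\cup\{k\}})+v_k(\boldsymbol s^{R_k})\le v_k(\boldsymbol s^{L_k\cup\{k\}})+v_k(\boldsymbol s^{L_k})\le2v_k(\boldsymbol s^{L_k\cup\{k\}}).$$
Since $\max\{h_k,\ell\}\le\mathrm{OPT}$, condition (1) holds.

Let $(L,k,R)$ be an order in which nobody passes. By the preceding step, $k$ is inactive in this order. She is therefore active in $(R,k,L)$, and she passes there.

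We claim that no $j\in R$ passes in $(R,k,L)$. Let $L_j,R_j$ be her predecessors and successors in the original order, and let $L'_j,R'_j$ be those in the new order. The internal order of $R$ is preserved, so
$$L'_j\subseteq L_j\qquad\text{and}\qquad R'_j\supseteq R_j.$$
Suppose that $j$ passes in the new order. Then
$$v_j(\boldsymbol s^{L_j})\ge v_j(\boldsymbol s^{L'_j})\ge v_j(\boldsymbol s^{R'_j})\ge v_j(\boldsymbol s^{R_j}).$$
If the outer terms differ, then $j$ is active in the original order. If they are equal, then all four terms are equal. In that case the lowest-indexed bidder other than $j$ lies in $L'_j\subseteq L_j$, so $j$ is again active in the original order. Her threshold does not depend on the order, and $v_j(\boldsymbol s^{L_j\cup\{j\}})\ge v_j(\boldsymbol s^{L'_j\cup\{j\}})$. She therefore passes in the original order, a contradiction.

It follows that $k$ wins in $(R,k,L)$. The map $(L,k,R)\mapsto(R,k,L)$ is injective and all orders are equally likely, so $p_0\le p_k$. ∎

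**Proof of Theorem 2.** For later use, we allow any reserve $\ell\le\mathrm{OPT}$. Let $k$ be an optimal bidder. If $p_i>0$, then (1) implies $v_i(\boldsymbol s)\ge\frac12\max\{h_i,\ell\}$, and hence $v_i(\boldsymbol s)\ge\frac12\max\{g_i,\ell\}$. By Lemma 2, $p_k\ge\frac12(p_k+p_0)$. Since $p_0+\sum_{i\in\mathcal I}p_i=1$, we obtain
$$\begin{aligned}
W_{\boldsymbol p}&\ge\frac{p_k+p_0}2\,\mathrm{OPT}+\frac12\sum_{i\in\mathcal I\setminus\{k\}}p_i\max\{g_i,\ell\}\\
&=\frac{\mathrm{OPT}}2-\frac12\sum_{i\in\mathcal I\setminus\{k\}}p_i\min\{\delta_i,\ \mathrm{OPT}-\ell\}.
\end{aligned}\tag{3}$$
The winning probabilities sum to at most 1, and each is at most $\frac12$. Therefore
$$\sum_{i\in\mathcal I}p_i\delta_i\le\delta_{(2)}+\tfrac12\big(\delta_{(1)}-\delta_{(2)}\big)=\tfrac12\big(\delta_{(1)}+\delta_{(2)}\big).$$
Substituting this into (3) proves the first inequality.

The bound $(\mathrm{OPT}-\delta_{(1)})/2$ follows from $\delta_{(2)}\le\delta_{(1)}$. For the bound $\mathrm{OPT}/4$, it suffices to show that $\delta_i+\delta_j\le\mathrm{OPT}$ whenever $i\ne j$. If $k\in\{i,j\}$, this holds because $\delta_k=0$. Otherwise,
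$$g_i+g_j\ge v_k(\boldsymbol s^{-i})+v_k(\boldsymbol s^{-j})\ge v_k(\boldsymbol s^{-i})+v_k(\boldsymbol s^{\{i\}})\ge\mathrm{OPT},$$
where the last step is (Sub). ∎

**Proof of Proposition 2.** The rule $\hat{\boldsymbol q}$ is monotone by construction, so Lemma 1(i) gives (IC) and (IR). It remains to prove (AF). By Proposition 1, $\hat q_i\le\frac12$ for all $i$. We use two observations.

(a) *Whether $i$ is entitled does not depend on $s_i$.* Her sponsor, the sponsor's score and nominee, and $h_i$ are all determined by $\boldsymbol s_{-i}$.

(b) *If $l$ is entitled at $\boldsymbol s$ and $i\notin\{l,\sigma_l\}$, then $l$ is entitled at $(t,\boldsymbol s_{-i})$ for every $t\le s_i$.* Lowering $s_i$ does not raise $D_i$ and leaves every other score unchanged. Thus $l$ keeps the same sponsor, who keeps the same score and nominee. Since $h_l$ does not increase, (2) continues to hold.

*Case 1 (nobody is entitled at $\boldsymbol s$).* By (a), bidder $i$ is not entitled at any profile $(t,\boldsymbol s_{-i})$. For $t\le s_i$, monotonicity of the scan gives
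$$z_i(t,\boldsymbol s_{-i})\le p_i(t,\boldsymbol s_{-i})\le p_i(\boldsymbol s).$$
Hence $\sum_i\hat q_i(\boldsymbol s)\le\sum_ip_i(\boldsymbol s)\le1$.

*Case 2 (somebody is entitled at $\boldsymbol s$).* Let $a$ be the highest-ranked bidder, and let $d$ be her nominee. Bidder $a$ sponsors everyone else, so only $a$ and $d$ can be entitled. If $d$ is entitled, set $l=d$, so that $\sigma_l=a$. Otherwise, set $l=a$. In both cases $l$ is entitled, and every entitled bidder belongs to $\{l,\sigma_l\}$.

Take $i\notin\{l,\sigma_l\}$ and $t\le s_i$. At $(t,\boldsymbol s_{-i})$, bidder $i$ is not entitled by (a), while $l$ is entitled by (b). Thus $z_i(t,\boldsymbol s_{-i})=0$, and so $\hat q_i(\boldsymbol s)=0$. At most two bidders have positive shares, and each share is at most $\frac12$. ∎

**Proof of Theorem 3.** We may assume that $\mathrm{OPT}>0$. Note that $\hat q_i(\boldsymbol s)\ge z_i(\boldsymbol s)$ for every $i$.

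If nobody is entitled, then $W_{\hat{\boldsymbol q}}\ge W_{\boldsymbol p}$, and the first claim follows from Theorem 2. Suppose instead that some bidder $l$ is entitled. She is the nominee of her sponsor, so
$$v_l(\boldsymbol s)\ge v_l(\boldsymbol s^{\{\sigma_l\}})=D_{\sigma_l}\ge(1-\eta)h_l.$$
Consequently $v_l(\boldsymbol s)\ge(1-\eta)g_l\ge(1-\eta)(\mathrm{OPT}-\delta_{(1)})$. She receives half of the item, which proves the first claim.

For the second claim, let $i$ satisfy $\delta_i\ge(1-\eta)\mathrm{OPT}$, and let $k$ be an optimal bidder. Since $\delta_k=0$, we have $k\ne i$. Let $a$ be the highest-ranked bidder and $d$ her nominee. By (Sub),
$$D_a\ge D_i\ge v_k(\boldsymbol s^{\{i\}})\ge\mathrm{OPT}-v_k(\boldsymbol s^{-i})\ge\delta_i\ge(1-\eta)\mathrm{OPT}\ge(1-\eta)h_d.$$
Since $\sigma_d=a$, bidder $d$ is entitled. Her value is at least $D_a\ge(1-\eta)\mathrm{OPT}$, and she receives half of the item. ∎

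**Proof of Theorem 4.** If $\ell\le\mathrm{OPT}$, then (3) gives
$$W_{\boldsymbol p}\ge\tfrac12\mathrm{OPT}-\tfrac12(\mathrm{OPT}-\ell)=\tfrac12\ell.$$
With an exact appraisal, the scan is therefore a universally truthful 2-approximation.

Conversely, give the seller the appraisal 1 in the linear instance of Theorem 1(ii). This appraisal is exact at both hard profiles. For any $\alpha>\frac12$ and sufficiently small $\varepsilon$, every mechanism in $\mathcal M$ has welfare below $\alpha$ at one of them. No factor below 2 is therefore possible. ∎

**Proof of Corollary 3.** The reserve is drawn independently of the reports, so universal truthfulness follows from Proposition 1. Let $c=1+\log(\overline\ell/\underline\ell)$. The distribution $F$ has an atom of mass $1/c$ at $\underline\ell$ and density $1/(cx)$ on $(\underline\ell,\overline\ell]$. By Theorem 4, the expected welfare is at least
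$$\frac12\left(\frac{\underline\ell}c+\int_{\underline\ell}^{\mathrm{OPT}}x\cdot\frac{\mathrm dx}{cx}\right)=\frac{\mathrm{OPT}}{2c}.\qquad∎$$
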